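# Free groups of ideals: Spirito's conjecture and the limits of the local–global principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Spirito's conjecture that the invertible ideals of a strongly discrete Prüfer domain form a free abelian group. We extend Nöbeling's theorem to sheaves, and deduce the same conclusion for all locally Krull domains and for all Prüfer domains with finitely generated value groups. We determine exactly which value groups force every group of at most $\aleph_1$ invertible ideals to be free, and show that this classification fails at $\aleph_2$. Finally, we characterize the completely integrally closed domains whose group of divisorial ideals is free.

## 1. Introduction

Let $\operatorname{Inv}(D)$ be the group of invertible fractional ideals of a domain $D$. If $D$ is Dedekind, this group is free abelian by unique factorization. The SP-derived sequence was introduced in [S1] to extend this fact to almost Dedekind domains. Its length is the SP-rank, and Rago and Spirito [RS] used ramification trees to realize every nonzero countable ordinal as an SP-rank. We address the question behind that theory: *which local conditions on a domain force its groups of ideals to be free?*

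### Previous results

Heubo-Kwegna, Olberding and Reinhart [HOR] treated SP-domains with nonzero Jacobson radical. Spirito [S1, S2] proved that $\operatorname{Inv}(D)$ is free for every almost Dedekind domain. In [S3] he proved that freeness passes from the localizations to $D$ when $D$ has finite character.

A Prüfer domain is *strongly discrete* if it has no nonzero idempotent prime. In [S3] Spirito conjectured that $\operatorname{Inv}(D)$ is free for every such domain. He proved special cases, including finite character [S3] and Noetherian spectrum [S4]. His recent paper [S6] gives results of a complementary kind for certain one-dimensional domains with countably many non-discrete localizations. Freeness of the group $\operatorname{Div}(D)$ of divisorial ideals is studied in [HOR], [S1, §6] and [S5].

### New results

Our first theorem proves the conjecture. It also identifies the Prüfer domains that have an SP-rank; the SP-derived sequence of an arbitrary Prüfer domain is defined in §3.

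**Theorem A.** *A Prüfer domain $D$ is strongly discrete if and only if its SP-derived sequence reaches its quotient field. In that case $\operatorname{Inv}(D)$ is free.*

To go beyond Prüfer domains we generalize Nöbeling's theorem, which is the case of the constant sheaf $\mathbb Z$ in the next statement.

**Theorem B.** *Let $X$ be a compact Hausdorff space or a spectral space. If $\mathcal F$ is a sheaf of abelian groups on $X$ whose stalks are finitely generated and free, then $\mathcal F(X)$ is free.*

The ranks need not be bounded, and no constructibility is assumed.

**Theorem C.** *Let $D$ be a domain such that $D_P[1/a]^\times/D_P^\times$ is finitely generated and free for every prime $P$ and every nonzero $a\in D$. Then $\operatorname{Inv}(D)$ is free. This applies in particular when*

1. *every $D_M$, with $M$ maximal, is a Krull domain (for example, Noetherian and normal); or*
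2. *$D$ is a Prüfer domain whose value groups are finitely generated.*

The *value groups* of a Prüfer domain are those of its localizations at primes. A *quotient* of a totally ordered group always means a quotient by a convex subgroup. A *jump* is the quotient of two consecutive convex subgroups. We call a totally ordered abelian group **tame** if its convex subgroups are well ordered by inclusion and its jumps are finitely generated.

**Theorem D.** *Let $\mathcal C$ be a class of totally ordered abelian groups closed under isomorphisms and quotients. The following are equivalent.*

1. *Every group in $\mathcal C$ is tame.*
2. *For every Prüfer domain $D$ with value groups in $\mathcal C$, every subgroup of $\operatorname{Inv}(D)$ of cardinality at most $\aleph_1$ is free.*

*The cardinal is optimal: there is a Bézout domain with tame value groups whose group of invertible ideals has cardinality $\aleph_2$ and is not free.*

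Theorem D is proved in ZFC. It shows that Theorems A and C(2) are sharp:

- For value groups with finitely many convex subgroups, tame means finitely generated. So C(2) is the weakest condition on value groups that guarantees freeness in finite Krull dimension.
- For value groups with cyclic jumps, tame means strongly discrete. So Theorem A is optimal in that class.

The $\aleph_2$ example shows that the natural common generalization of these two theorems is false. We do not classify the classes that force freeness in all cardinalities when infinite dimension and non-cyclic jumps both occur.

For divisorial ideals there is a complete answer.

**Theorem E.** *Let $D$ be a completely integrally closed domain that is not a field. Then $\operatorname{Div}(D)$ is free if and only if, for every nonzero $a\in D$, there is an $n$ such that $a\notin (I^n)_v$ for all proper divisorial ideals $I\subset D$.*

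*If $D$ is also Prüfer, this holds if and only if $D$ is almost Dedekind and $\sup_M v_M(a)<\infty$ for every nonzero $a\in D$. In particular, $\operatorname{Div}(D)$ is not free for any almost Dedekind domain of SP-rank greater than $\omega$.*

Here $v_M$ is the normalized valuation of $D_M$.

The idea of filtering $\operatorname{Inv}(D)$ by a transfinite chain of overrings is Spirito's. Our non-freeness proofs adapt Baer's argument for $\mathbb Z^{\mathbb N}$ and the ladder constructions of almost free groups; see [EM].

## 2. Tools

All groups are abelian. A *Stone space* is a compact, Hausdorff, totally disconnected space. We use the following standard facts; see [N] for the first and [EM] for the others.

- **(F1)** (Nöbeling) If $X$ is a Stone space, $C(X,\mathbb Z)$ is free. In particular, the bounded integer-valued functions on any set form a free group.
- **(F2)** A group is free if it is the union of a continuous well-ordered chain of subgroups that starts at $0$ and has free successive quotients.
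- **(F3)** (Baer–Specker) Every countable subgroup of a product of free groups is free.

Subgroups of free groups are free. A countable subset of a free group lies in a countable direct summand. A nonzero element of a free group is divisible by only finitely many integers.

A *prime* of a lattice-ordered group ($\ell$-group) $G$ is an $\ell$-ideal $P$ such that $G/P$ is totally ordered; we allow $P=G$. Every $\ell$-ideal is an intersection of primes [AF]. In particular, inequalities can be checked in the totally ordered quotients.

If $D$ is Prüfer, then $\operatorname{Inv}(D)$ is an $\ell$-group under reverse inclusion. Each value group of $D$ is a totally ordered quotient of it, through $I\mapsto ID_P$. By the Jaffard–Ohm theorem, every $\ell$-group is isomorphic to $\operatorname{Inv}(D)$ for some Bézout domain $D$ [FS, Theorem III.5.3].

Every overring $T$ of a Prüfer domain $D$ is Prüfer. Its primes are the ideals $PT$, where $P$ is a prime of $D$ that *survives* in $T$, meaning $PT\ne T$. For these primes $T_{PT}=D_P$ [G, §26].

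**Lemma 2.1.** *Let $G$ be an $\ell$-group, let $g\ge0$ and $t$ be elements of $G$, and let $n\ge1$. Put*
$$t'=\bigl(t\wedge(g-(n-1)t)\bigr)\vee0 .$$
*Then $0\le nt'\le g$. Moreover $t'=t$ in every totally ordered quotient in which $0\le nt\le g$.*

*In particular, let $D$ be Prüfer, let $I\subseteq D$ be invertible, and suppose $ID_M\subseteq\pi^nD_M$ with $\pi\in D_M$. Then there is an invertible $J\subseteq D$ with $I\subseteq J^n$ and $JD_M=\pi D_M$.*

*Proof.* Work in a totally ordered quotient. If $t'>0$ there, then $t'\le t$, so $t'\le g-(n-1)t\le g-(n-1)t'$. The other assertions about $t'$ are immediate. For the last statement take $g=I$ and $t=\pi D$. ∎

## 3. Proof of Theorem A

Let $T$ be a Prüfer domain and $J$ an invertible radical ideal. If $M\supseteq J$ is maximal, then $JT_M$ is a nonzero principal prime of a valuation ring. Hence
$$JT_M=MT_M. \tag{1}$$
It follows that every prime containing $J$ is maximal and locally principal.

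Put $T'=\bigcup J^{-1}$, where $J$ runs over the finite products of invertible radical ideals of $T$. This is an overring of $T$. A prime survives in $T'$ exactly when it contains no invertible radical ideal.

The **SP-derived sequence** of a Prüfer domain $D$ is defined by
$$T_0=D,\qquad T_{\alpha+1}=T_\alpha',\qquad T_\lambda=\bigcup_{\alpha<\lambda}T_\alpha\quad(\lambda\text{ a limit}).$$
Overrings are determined by their surviving primes, so for almost Dedekind domains this is the sequence of [S1, RS]. Let $K$ be the quotient field of $D$. The *SP-rank* is the least $\alpha$ with $T_\alpha=K$, if there is one.

Recall that $D$ is strongly discrete if and only if $PD_P$ is principal for every prime $P$. This property passes to overrings.

**Lemma 3.1.** *A strongly discrete Prüfer domain $T$ that is not a field has a proper invertible radical ideal.*

*Proof.* Suppose it has none, and let $I$ be a proper invertible ideal. As $I$ is not radical, there is a maximal ideal $M\supseteq I$ with $IT_M\neq MT_M$. Write $MT_M=\pi T_M$. Then $IT_M\subseteq\pi^2T_M$, so Lemma 2.1 gives a proper invertible ideal $J$ with $I\subseteq J^2$.

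By iteration we obtain proper invertible ideals $I_n$ with $I_n\subseteq I_{n+1}^2$. Their union $A$ is a nonzero proper ideal with $A=A^2$. Let $P$ be a minimal prime of $A$, and write $PT_P=\varpi T_P$. For some $m$ we have
$$\varpi^m\in AT_P=A^{m+1}T_P\subseteq \varpi^{m+1}T_P,$$
which is impossible. ∎

Suppose $D$ is strongly discrete. By the lemma, $T_{\alpha+1}\ne T_\alpha$ whenever $T_\alpha\ne K$. So the sequence reaches $K$.

Conversely, suppose the sequence reaches $K$, and let $P\neq0$ be a prime of $D$. The first stage at which $P$ does not survive is a successor $\alpha+1$. Then $PT_\alpha$ contains an invertible radical ideal, and $PD_P$ is principal by (1). So $D$ is strongly discrete.

It remains to prove freeness. Put
$$G_\alpha=\{I\in\operatorname{Inv}(D): IT_\alpha=T_\alpha\}.$$
The condition says that the finitely generated modules $I$ and $I^{-1}$ lie in $T_\alpha$. Hence the $G_\alpha$ form a continuous chain from $0$ to $\operatorname{Inv}(D)$. With $T=T_\alpha$, the quotient $G_{\alpha+1}/G_\alpha$ embeds in
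$$L=\{I\in\operatorname{Inv}(T):IT'=T'\}.$$

Let $X$ be the set of maximal ideals of $T$ that contain an invertible radical ideal. If $I\in L$, then $J\subseteq I\subseteq J^{-1}$ for some product $J$ of invertible radical ideals, say $n$ of them. Thus $IT_M=T_M$ for every maximal $M\notin X$. For $M\in X$, equation (1) gives
$$IT_M=(MT_M)^{\nu_I(M)}\quad\text{with }|\nu_I(M)|\le n.$$
So $I\mapsto\nu_I$ embeds $L$ in the group of bounded functions $X\to\mathbb Z$. By (F1), $L$ is free. By (F2), so is $\operatorname{Inv}(D)$. ∎

## 4. Proofs of Theorems B and C

### Proof of Theorem B

There is a continuous surjection $p:Y\to X$ with $Y$ a Stone space. If $X$ is spectral, take $X$ with its constructible topology. If $X$ is compact Hausdorff, take the Stone–Čech compactification of its underlying discrete set. The sheaf $p^{-1}\mathcal F$ has finitely generated free stalks, and $\mathcal F(X)$ embeds in its group of global sections. So we may assume that $X$ is a Stone space.

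Every open cover of $X$ now has a finite refinement by disjoint clopen sets. Consequently the global sections functor is exact and commutes with directed unions of subsheaves.

Call a global section *primitive* if none of its nonzero germs is divisible by an integer greater than $1$.

**Claim.** *If $\mathcal F\neq0$, it has a nonzero primitive section.*

Suppose not, and take a nonzero section $s_0$. Some nonzero germ of $s_0$ is divisible by an integer $n_1>1$. So there are a clopen set $U$ and a section $s_1$ with $n_1s_1=1_Us_0\ne0$. Since the stalks are torsion-free, $\operatorname{supp}s_1=U\cap\operatorname{supp}s_0$.

Repeat this with $s_1$, and so on. The supports of the sections $s_k$ form a decreasing sequence of nonempty closed sets, so they have a common point. There the germ of $s_0$ is nonzero and divisible by $n_1\cdots n_k$ for every $k$. This is impossible in a free group, and the claim follows.

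Let $s$ be a nonzero primitive section with support $C$. The subsheaf $\mathcal E$ generated by $s$ is the direct image of the constant sheaf $\mathbb Z$ on $C$. Thus $\mathcal E(X)=C(C,\mathbb Z)$ is free by (F1). Because $s$ is primitive, the stalks of $\mathcal F/\mathcal E$ are torsion-free.

We now construct a continuous chain of subsheaves $\mathcal F_\alpha$, starting at $0$, such that every $\mathcal F/\mathcal F_\alpha$ has torsion-free stalks. These stalks are finitely generated, so they are free. At a successor stage, apply the preceding paragraph to $\mathcal F/\mathcal F_\alpha$, if it is nonzero, and take the inverse image of $\mathcal E$. At a limit stage take the union. This preserves the condition, since a direct limit of torsion-free groups is torsion-free.

The chain eventually reaches $\mathcal F$. Its groups of global sections form a continuous chain with free successive quotients, so (F2) applies. ∎

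### Proof of Theorem C

Well-order the nonzero elements of $D$ as $(a_\alpha)$, and put
$$D_\alpha=D[1/a_\beta:\beta<\alpha],\qquad G_\alpha=\{I\in\operatorname{Inv}(D):ID_\alpha=D_\alpha\}.$$
As in §3, the $G_\alpha$ form a continuous chain from $0$ to $\operatorname{Inv}(D)$.

Fix $\alpha$, and write $R=D_\alpha$ and $a=a_\alpha$. The group $\operatorname{Inv}(R)$ is the group of Cartier divisors on $\operatorname{Spec}R$, that is, of global sections of $\mathcal K^\times/\mathcal O^\times$. Let $\mathcal F$ be the subsheaf of sections supported in $V(a)$. The map $I\mapsto IR$ embeds $G_{\alpha+1}/G_\alpha$ in $\mathcal F(\operatorname{Spec}R)$.

A germ of $\mathcal F$ at $P$ is represented by an element of $K^\times$ that is a unit at every prime of $R_P[1/a]$. Hence
$$\mathcal F_P\subseteq R_P[1/a]^\times/R_P^\times .$$
As $R_P=D_{P\cap D}$, this stalk is finitely generated and free. By Theorem B, $G_{\alpha+1}/G_\alpha$ is free. By (F2), so is $\operatorname{Inv}(D)$.

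In case (1), each $D_P$ is Krull. The valuations at the finitely many height-one primes containing $a$ embed $D_P[1/a]^\times/D_P^\times$ in some $\mathbb Z^r$. In case (2), this group is a subgroup of the value group of $D_P$. ∎

## 5. Proof of Theorem D

Subgroups and quotients of tame groups are tame. Tame groups are free, by (F2).

### 5.1. Tameness is sufficient

A substructure is *existentially closed* if every existential formula with parameters in it that holds in the larger structure already holds in it.

**Lemma 5.1.** *Let $F$ be tame, and let $F_0$ be an existentially closed ordered subgroup. Then $F/F_0$ is free. In particular there is a group retraction $F\to F_0$.*

*Proof.* List the convex subgroups of $F_0$ in increasing order as $(E_\beta)$, and let $H_\beta$ be the convex hull of $E_\beta$ in $F$.

We first show that $F/(F_0+H_\beta)$ is torsion-free. Suppose $ng\in F_0+H_\beta$ with $n\geq1$. Then $|ng-f|\le e$ for some $f\in F_0$ and $e\in E_\beta$. By existential closedness, some $g'\in F_0$ satisfies $|ng'-f|\le e$. Hence $n|g-g'|\le2e$, and $g\in F_0+H_\beta$.

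The subgroups $F_0+H_\beta$ form a continuous chain from $F_0$ to the convex hull $H$ of $F_0$. Its successive quotients are
$$H_{\beta+1}/(H_\beta+E_{\beta+1}).$$
Each is a torsion-free quotient of the free group $H_{\beta+1}/H_\beta$ by the finitely generated subgroup $E_{\beta+1}/E_\beta$. Each is therefore free. Finally, $F/H$ is tame and hence free. Apply (F2). ∎

**Lemma 5.2.** *Let $G$ be an $\ell$-group whose totally ordered quotients are tame, and let $G_0$ be an elementary substructure. Then $G/G_0$ embeds in a product of free groups.*

*Proof.* Let $X$ be the set of primes of $G$. It is a closed, hence compact, subset of $2^G$.

Consider a prime of $G_0$ of the form $P_0=P\cap G_0$ with $P\in X$, and put $F_0=G_0/P_0$. By Frayne's theorem [CK, §4.3], $G$ embeds over $G_0$ in an ultrapower $G_0^*$. Let $P'$ be the kernel of the composite $G\to G_0^*\to F_0^*$. Then $P'$ is prime and
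$$F_0\subseteq G/P'\subseteq F_0^*.$$
So $F_0$ is existentially closed in $G/P'$. By Lemma 5.1, the projection $G_0\to F_0$ extends to a group homomorphism $r_{P_0}:G\to F_0$. Fix one such extension for each $P_0$.

For $P\in X$, regard $G_0/(P\cap G_0)$ as a subgroup of the free group $G/P$, and define
$$\varphi_P:G\to G/P,\qquad \varphi_P(g)=(g+P)-r_{P\cap G_0}(g).$$
These maps vanish on $G_0$. It suffices to show that an element $g$ killed by all of them lies in $G_0$.

Fix $P\in X$, and let $f\in G_0$ represent $r_{P\cap G_0}(g)$. Then $g-f\in Q$ for every $Q\in X$ with $Q\cap G_0=P\cap G_0$. So the compact set $\{Q\in X:g-f\notin Q\}$ has a closed image in $2^{G_0}$ that misses $P\cap G_0$. Consequently $P$ has a neighbourhood
$$U=\{Q\in X:u\in Q,\ v\notin Q\},\qquad 0\le u,v\in G_0,$$
such that $g-f\in Q$ for all $Q\in U$. Here we have combined finitely many membership conditions by adding absolute values, and finitely many non-membership conditions by taking the meet of absolute values. If there are none of the latter, omit $v$ throughout.

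Every prime containing $u$ now contains $|g-f|\wedge v$. This element therefore lies in the $\ell$-ideal generated by $u$, so for some $n$,
$$|g-f|\wedge v\le nu. \tag{2}$$

Finitely many such sets $U$ cover $X$. By elementarity, some $g'\in G_0$ satisfies the corresponding inequalities (2) in place of $g$. If $Q$ lies in one of these sets, then $Q$ contains both $g-f$ and $g'-f$ for the corresponding $f$. So $g-g'$ lies in every prime, and $g=g'$. ∎

*Proof of (1)⇒(2).* Let $G=\operatorname{Inv}(D)$. Its totally ordered quotients are precisely the value groups of $D$ (see [S6, §2.5]), so they are tame.

A subgroup of cardinality at most $\aleph_1$ lies in the union of a continuous chain $(G_\alpha)_{\alpha<\omega_1}$ of countable elementary substructures of $G$. Since $G$ embeds in $\prod_PG/P$, the group $G_0$ is free by (F3). Each $G_{\alpha+1}/G_\alpha$ is free by Lemma 5.2 and (F3). By (F2) the union is free, and hence so is the given subgroup. ∎

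### 5.2. Tameness is necessary

Both of our counterexamples use the following lemma.

**Lemma 5.3.** *Let $\Gamma$ be totally ordered, $X$ a nonempty set, and $G$ an $\ell$-subgroup of $\Gamma^X$. For an ultrafilter $\mathcal U$ on $X$, let $G_{\mathcal U}$ be the image of $G$ in $\Gamma^X/\mathcal U$. There is a Bézout domain $D$ with $\operatorname{Inv}(D)\cong G$ such that every value group of $D$ is a quotient of some $G_{\mathcal U}$.*

*Proof.* Take $D$ from the Jaffard–Ohm theorem, and let $P$ be a proper prime of $G$. The positive elements outside $P$ are closed under meets. So their supports all belong to one ultrafilter $\mathcal U$. If $h$ vanishes on a set in $\mathcal U$, it follows that $|h|\in P$. Thus $G\to G/P$ factors through $G_{\mathcal U}$. ∎

*Proof of (2)⇒(1).* Let $\Gamma\in\mathcal C$ be non-tame.

Suppose first that some jump $C'/C$ has finite rational rank but is not finitely generated. It is then a countable non-free subgroup of $\Gamma/C$. A valuation ring with value group $\Gamma/C$ contradicts (2).

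Otherwise, after replacing $\Gamma$ by a quotient, we can find linearly independent $y_1,y_2,\ldots\in\Gamma$ such that
$$\text{for every }\gamma>0,\qquad n\cdot n!\,|y_n|<\gamma\quad\text{for all large }n. \tag{3}$$
There are two cases.

- If there is a chain $C_1\supsetneq C_2\supsetneq\cdots$ of convex subgroups, divide by its intersection and choose $y_n\in C_n\setminus C_{n+1}$.
- If a jump $C'/C$ has infinite rational rank, divide by $C$ and embed the jump in $\mathbb R$. Split an infinite independent sequence into pairs. Each pair spans a dense subgroup, so we may choose a sufficiently small $y_n\neq0$ in the span of the $n$th pair.

Choose a homomorphism $\chi:\Gamma\to\mathbb Q$ with $\chi(y_n)=1/n!$. For $\gamma\in\Gamma$ and $n$ so large that $n!\chi(\gamma)\in\mathbb Z$, put
$$\rho_n(\gamma)=\gamma-n!\chi(\gamma)\,y_n\in\ker\chi .$$
By (3), $\rho_n(\gamma)$ has the same sign as $\gamma$ for large $n$. Also, $\rho_n$ is the identity on $\ker\chi$.

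Let $X=\{0,1\}^{\mathbb N}$. For $x\ne b$ in $X$, let $n(x,b)$ be the first coordinate at which they differ. Define $G$ to be the group of functions $f:X\to\Gamma$ such that, for every $b\in X$,
$$f(x)=\rho_{n(x,b)}(f(b))\quad\text{for all }x\ne b\text{ sufficiently close to }b. \tag{4}$$
The sign of each $f\in G$ is locally constant. Hence $G$ is an $\ell$-subgroup of $\Gamma^X$.

Given $b$ and $\gamma$, define $f_{b,\gamma}$ to be $\gamma$ at $b$, to be given by (4) on the rest of a small clopen neighbourhood of $b$, and to be zero elsewhere. Away from $b$ this function is locally constant with values in $\ker\chi$, so it belongs to $G$. Thus evaluation at $b$ maps $G$ onto $\Gamma$.

Every ultrafilter $\mathcal U$ on $X$ converges to some $b$. As signs are locally constant, $G_{\mathcal U}\cong\Gamma$. By Lemma 5.3, $G\cong\operatorname{Inv}(D)$ for a Bézout domain with value groups in $\mathcal C$.

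Let $\Delta=\langle y_n:n\ge1\rangle$, and choose $X_1\subseteq X$ of cardinality $\aleph_1$. Let $H$ consist of the $f\in G$ with values in $\Delta$ such that $\chi\circ f$ vanishes outside $X_1$. By (4) and compactness, $\chi\circ f$ has finite support. We obtain an exact sequence
$$0\to C(X,\Delta\cap\ker\chi)\to H\to\bigoplus_{X_1}\mathbb Q\to0 .$$
Surjectivity follows from $\chi(\Delta)=\mathbb Q$, using the functions $f_{b,\gamma}$. The left-hand group, of locally constant functions, is countable. Thus $|H|=\aleph_1$.

If $H$ were free, the left-hand group would lie in a countable direct summand. The divisible group on the right would then have a nonzero free quotient, which is impossible. So (2) fails. ∎

For example, take $\Gamma\subset\mathbb R$ free of countably infinite rank. The construction gives a one-dimensional Bézout domain for which every $\operatorname{Inv}(D_M)$ is free but $\operatorname{Inv}(D)$ is not. Since (4) defines a sheaf with stalks $\Gamma$, it also shows that finite generation cannot be dropped from Theorem B.

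### 5.3. A tame counterexample of cardinality $\aleph_2$

**The construction.** Let $A=\mathbb Z+\mathbb Z\sqrt2\subset\mathbb R$. List the pairs $(k,m)$ with $0\le m\le k$ by increasing $k$ and, for fixed $k$, by decreasing $m$. Choose positive elements $\tau(k,m)\in A$ with $\tau(0,0)=1$, such that each later term $\tau(k,m)$ is less than $4^{-k}$ times its predecessor. Put
$$e_j(k)=\tau(k,j)-2\tau(k,j+1)\qquad(j<k),$$
$$z_m(k,k')=\tau(k,m)+\sum_{j=m}^{k-1}2^{j-m}e_j(k')\qquad(m\le k<k').$$
Set $e_j(k)=0$ for $j\ge k$, and $z_m(k,k')=0$ for $m>k$. Then
$$z_m(k,k')-2z_{m+1}(k,k')=e_m(k)+e_m(k')\qquad(m<k<k'). \tag{5}$$
For $m\le k<k'$ and all $j$, the choice of $\tau$ gives
$$|e_j(k')|\le2\cdot4^{-k'}\tau(k,0),\qquad |z_m(k,k')-\tau(k,m)|\le2^{-k}\tau(k,0). \tag{6}$$

For each $\delta<\omega_2$ of cofinality $\omega$, choose an increasing sequence $b_\delta\in\delta^\omega$ cofinal in $\delta$. Let $B$ be the set of these sequences. Choose also a set $C\subseteq\{0,1\}^\omega$ of cardinality $\aleph_1$.

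Let $X=\omega_2^{<\omega}\times\{0,1\}^{<\omega}$, a set of pairs of finite words. A *box* is the set of all $(s,t)\in X$ in which $s$ and $t$ extend two given words. Write $|s\wedge b|$ for the length of the longest common initial segment of $s$ and $b$. For $b\in B$ and $c\in C$, define functions on $X$ by
$$k_b(s,t)=2|s\wedge b|,\qquad k_c(s,t)=2|t\wedge c|+1,$$
$$e_j^b=e_j(k_b),\qquad e_j^c=e_j(k_c),\qquad z_m^{b,c}=z_m\bigl(\min(k_b,k_c),\max(k_b,k_c)\bigr).$$
Let $H\subseteq A^X$ be the group with generators
$$a1_Q,\qquad 1_Qe_j^b,\qquad 1_Qe_j^c,\qquad z_m^{b,c},$$
where $a\in A$ and $Q$ is a box. Let $G$ be the $\ell$-subgroup of $A^X$ generated by $H$. It has cardinality $\aleph_2$.

**The groups $G_{\mathcal U}$ are tame.** Fix an ultrafilter $\mathcal U$ on $X$. Since $A^X/\mathcal U$ is totally ordered, $G_{\mathcal U}$ equals the image of $H$. Write $x\ll y$ if $n|x|<|y|$ for all $n\in\mathbb N$.

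Each of the functions $k_b$ and $k_c$ is either constant on a set in $\mathcal U$ or tends to infinity along $\mathcal U$. The latter happens for at most one $b$ and at most one $c$. There are three cases.

1. None tends to infinity. Then $G_{\mathcal U}=A$.
2. Exactly one does; call it $k$. Then $G_{\mathcal U}$ is generated by $A$ and the elements
$$e_0(k)\ll e_1(k)\ll\cdots,$$
all of which are $\ll1$.
3. Both $k_b$ and $k_c$ do. Call the smaller one modulo $\mathcal U$ $k$, and the larger one $k'$. Every generator other than the $z_m^{b,c}$ maps into the span of $A$, the $e_j(k)$ and the $e_j(k')$. By (5) and (6), $G_{\mathcal U}$ is generated by $A$ and the elements
$$e_0(k')\ll e_1(k')\ll\cdots\ll z_0^{b,c}\ll z_1^{b,c}\ll\cdots,$$
all of which are $\ll1$.

In each case $G_{\mathcal U}$ is a lexicographic direct sum of a well-ordered family of copies of $\mathbb Z$, with $A$ on top. So it is tame. By Lemma 5.3, $G\cong\operatorname{Inv}(D)$ for a Bézout domain with tame value groups.

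Case 3 occurs for every pair $(b,c)$: take a nonprincipal ultrafilter concentrated on the points $(b|n,c|n)$. In that case we can define a homomorphism $G_{\mathcal U}\to\mathbb Q$ that kills $A$ and the $e_j(k')$, and sends $z_m^{b,c}$ to $2^{-m}$. By (5) it also kills the $e_j(k)$. This proves:

$(*)$ *The element $z_0^{b,c}$ is not in the span of the generators other than the $z_m^{b,c}$, $m\ge0$.*

**The group $H$ is not free.** Suppose it has a basis. Call a subgroup *basic* if it is spanned by part of that basis.

Let $H_\delta$ be spanned by the generators involving only boxes whose first word has entries below $\delta$, and only sequences $b_\varepsilon$ with $\varepsilon<\delta$. There is no restriction on $c$. These groups have cardinality at most $\aleph_1$ and form a continuous chain with union $H$.

Choose $\delta_0<\delta_1<\cdots<\omega_2$ so that a basic subgroup lies between $H_{\delta_n}$ and $H_{\delta_{n+1}}$ for every $n$. Then $\delta=\sup\delta_n$ has cofinality $\omega$, and $H_\delta$ is basic. Put $b=b_\delta$.

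There are countably many generators $1_Qe_j^b$ for which the first word of $Q$ is an initial segment of $b$. By the same alternating procedure, enlarge them to a countable set of generators whose span $H'$ is basic. Choose $c\in C$ that occurs in none of these generators. By $(*)$,
$$z_0^{b,c}\notin H_\delta+H'. \tag{7}$$

The set $Q_N=\{\min(k_b,k_c)\ge N\}$ is a box defined by initial segments of $b$ and $c$. On $Q_N$, equation (5) gives
$$z_0^{b,c}-2^Nz_N^{b,c}=\sum_{j<N}2^j(e_j^b+e_j^c).$$
On $Q_k\setminus Q_{k+1}$ with $k<N$, the left side equals $\tau(k,0)+\sum_{j<k}2^je_j^c$ if $k$ is even. If $k$ is odd, it equals the same expression with $b$ in place of $c$.

It follows that $z_0^{b,c}-2^Nz_N^{b,c}\in H_\delta+H'$ for every $N$. But $H_\delta+H'$ is basic, so $H/(H_\delta+H')$ is free. The class of $z_0^{b,c}$ in this quotient is divisible by every $2^N$, and is therefore zero. This contradicts (7).

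Thus $H$, and hence $G$, is not free. This completes the proof of Theorem D. ∎

## 6. Proof of Theorem E

For a completely integrally closed domain $D$, the divisorial fractional ideals form a group under $(I,J)\mapsto(IJ)_v$ [G, Theorem 34.3]. Under reverse inclusion it is a conditionally complete $\ell$-group, in which bounded suprema are intersections. In particular it is archimedean.

For an element $g\ge0$ of an $\ell$-group $G$, put
$$h(g)=\sup\{n\geq 0: nt\le g\text{ for some }t>0\}.$$
Every positive element of $\operatorname{Div}(D)$ lies below a principal ideal. So the first assertion of Theorem E follows from the next proposition.

**Proposition 6.1.** *Let $G$ be a nonzero $\ell$-group.*

1. *If $h$ is finite everywhere, then every nonzero totally ordered quotient of $G$ is isomorphic to $\mathbb Z$, the image of $g$ in it has absolute value at most $h(|g|)$, and $G$ is free.*
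2. *If $G$ is conditionally complete and free, then $h$ is finite everywhere.*

*Proof.* (1) Let $g\ge0$, and suppose $0<n\bar t\le\bar g$ in a totally ordered quotient. Lemma 2.1 shows that $n\le h(g)$. So the quotient is archimedean and is not isomorphic to a dense subgroup of $\mathbb R$. It is therefore isomorphic to $\mathbb Z$, and taking $\bar t=1$ gives the bound. Thus $G$ embeds in the group of bounded integer-valued functions on its set of proper primes. Apply (F1).

(2) Suppose $h(g)=\infty$. We choose powers of two $k_1<k_2<\cdots$ and elements $t_n>0$ such that $s_n=n!\,t_n$ satisfies
$$k_ns_n\le g,\qquad k_{n+1}s_n\not\le2g .$$
This is possible by recursion: $t_n$ exists because $h(g)=\infty$, and then $k_{n+1}$ exists because $G$ is archimedean.

Every finite sum $y$ of distinct terms $s_j$ with $j\ge n$ satisfies $k_ny\le2g$. So for each $\sigma\subseteq\mathbb N$ we can define
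$$x_\sigma=\sum_{n\in\sigma}s_n$$
as the supremum of its partial sums. Addition commutes with suprema of increasing sequences, so infinite tails satisfy the same bound.

The elements $x_\sigma$ are distinct. Indeed, suppose $\sigma$ and $\sigma'$ first differ at $n\in\sigma\setminus\sigma'$. If $x_\sigma=x_{\sigma'}$, then $s_n\le\sum_{j>n}s_j$. This gives $k_{n+1}s_n\le2g$, a contradiction.

The $t_n$ lie in a countable direct summand $L$ of the free group $G$. For every $N$,
$$x_\sigma=\sum_{n\in\sigma,\ n<N}s_n+N!\sum_{n\in\sigma,\ n\ge N}\frac{n!}{N!}\,t_n\ \in\ L+N!\,G .$$
Since $G/L$ is free, all the uncountably many elements $x_\sigma$ lie in $L$. This is impossible. ∎

**The Prüfer case.** Suppose $D$ is also Prüfer. A proper divisorial ideal $I$ lies in a principal fractional ideal $xD$ that does not contain $D$. Hence it lies in the proper invertible ideal $xD\cap D$. It follows that $h(aD)$ is the same whether computed in $\operatorname{Div}(D)$ or in $\operatorname{Inv}(D)$.

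If $h$ is finite everywhere, Proposition 6.1(1) applied to $\operatorname{Inv}(D)$ shows that $D$ is almost Dedekind and that $v_M(a)\le h(aD)$ for all $M$.

Conversely, let $D$ be almost Dedekind. If $a\in J^n$ with $J$ proper and invertible, then $v_M(a)\ge n$ for any maximal $M\supseteq J$. So $h(aD)\le\sup_Mv_M(a)$. This proves the second assertion.

**SP-rank.** Let $D$ be almost Dedekind, with SP-derived sequence $(T_\alpha)$. We claim that if a maximal ideal $M$ survives in $T_n$ and $I\subseteq M$ is invertible, then
$$\sup_Nv_N(I)\ge2^n,$$
where $N$ runs over the maximal ideals of $D$.

This is clear for $n=0$. If $M$ survives in $T_{n+1}$, then $IT_n$ is not radical. So $v_N(I)\ge2$ for some $N$ that survives in $T_n$. Lemma 2.1 gives an invertible $J\subseteq N$ with $I\subseteq J^2$. The induction hypothesis applied to $J$ proves the claim.

If the SP-rank exceeds $\omega$, some maximal ideal survives in every $T_n$. Its nonzero elements have unbounded valuations, so $\operatorname{Div}(D)$ is not free. This completes the proof of Theorem E. ∎

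In the setting of [RS], the answer can be read off from the ramification tree.

**Corollary 6.2.** *Let $R$ be the integral closure of a discrete valuation ring in an algebraic extension of its quotient field. Then $\operatorname{Div}(R)$ is free if and only if the ramification indices of the maximal ideals of $R$ have a common finite bound. For the union of a tower of finite extensions, this says that the maximal paths of the ramification tree have bounded weight.*

*Proof.* The ring $R$ is a one-dimensional Prüfer domain, hence completely integrally closed. Every nonzero element of $R$ divides a power of a uniformizer of the base ring. Apply Theorem E. ∎
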